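\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand{\K}{{\bf K}^*}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\var}{\operatorname{var}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Actions with prescribed crossed product]{Amenable purely infinite actions with prescribed crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable non-amenable group. We show that every stable UCT Kirchberg algebra with free $K_1$-group is the crossed product of a free minimal amenable purely infinite action of $\Gamma$ on the non-compact Cantor set. The condition on $K_1$ cannot be weakened. We also show that $\mathcal O_2\otimes\mathcal K$ is such a crossed product of a countable group exactly when the group is not supramenable.
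\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Purely infinite actions on the non-compact locally compact Cantor set $\K$ were introduced by Kellerhals, Monod and R{\o}rdam \cite{KMR}. An action is {\bf purely infinite} if every compact-open set is paradoxical, with compact-open pieces. They proved that the reduced crossed product of a free minimal amenable purely infinite action on $\K$ is a stable Kirchberg algebra in the UCT class. They also proved that a supramenable group has no such action, while a countable group with an exact non-supramenable subgroup has one. Elek \cite{El} constructed such an action for every countable non-amenable group, which settled the question of existence.

These theorems do not say which algebra is obtained. For the compact Cantor set, the problem of which Kirchberg algebras come from a given group was taken up by Elliott and Sierakowski \cite{ElS}, who arranged $K_0=0$ for free groups, and by Suzuki \cite{Su}, who found continuum many algebras for virtually free groups. More is known if the group is not fixed. Wu \cite{Wu} realized every stable UCT Kirchberg algebra as a crossed product by a group depending on the algebra. Evington and Sibbel \cite{ES1,ES2} realized every UCT Kirchberg algebra by a principal groupoid with finite-dimensional unit space. Our main result determines the algebras that come from \emph{every} non-amenable group.

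\begin{theorem}\label{main}
Let $\Gamma$ be a countable group that is non-amenable or contains a free subsemigroup on two generators. Let $\mathcal A$ be a stable UCT Kirchberg algebra such that $K_1(\mathcal A)$ is free abelian, of any rank $0,1,\dots,\infty$. Then $\Gamma$ has a free minimal amenable purely infinite action on $\K$ with
$$C_0(\K)\rtimes_r\Gamma\cong\mathcal A\,.$$
If $\Gamma$ is a free group, then every crossed product $C_0(\K)\rtimes_r\Gamma$ has free $K_1$-group.
\end{theorem}

There is no restriction on $K_0(\mathcal A)$, and $\Gamma$ may be non-exact or a torsion group. By \cite{Ch}, the theorem also covers all elementary amenable groups that are not supramenable. For arbitrary non-supramenable groups we prove the following.

\begin{theorem}\label{second}
Let $\Gamma$ be a countable non-supramenable group, and let $\mathcal A$ be a stable UCT Kirchberg algebra with $K_0(\mathcal A)$ torsion-free and $K_1(\mathcal A)=0$. Then $\Gamma$ has a free minimal amenable purely infinite action on $\K$ with crossed product $\mathcal A$. Moreover, a countable group is non-supramenable if and only if it has an action on $\K$ with reduced crossed product $\mathcal O_2\otimes\mathcal K$.
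\end{theorem}

We do not know whether the full conclusion of Theorem \ref{main} holds for the remaining groups, namely the amenable non-supramenable groups without free subsemigroups.

The plan of the proof is as follows. Like the rivers of \cite{El}, our actions are built on trees embedded in $\Gamma$. Section \ref{trees} introduces minimal families of such trees, called tree systems, and shows that every non-supramenable group has one. To control $K$-theory completely we need a tree system whose leftmost branch has a free group of coinvariants. We construct one in Sections \ref{rare} and \ref{split} by a hierarchical use of the Local Lemma. In Section \ref{net} we build topological graphs over a tree system and turn them into actions of $\Gamma$ on $\K$. Sections \ref{pf1} and \ref{pf2} choose the graphs. Two ideas in this last part are borrowed: removing isotropy from a topological graph by means of a minimal system (see \cite{ES1}), and prescribing $K$-theory by a graph with a loop at each vertex (see \cite{Sz}).

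\section{Tree systems}\label{trees}
From now on $\Gamma$ is a countable group and $W$ is the monoid of finite words in $0$ and $1$. We also view $W$ as the rooted binary tree.

\begin{definition}
A {\bf tree system} over $\Gamma$ consists of a non-empty compact metrizable totally disconnected space $Z$, a right action of $W$ on $Z$ by continuous maps, and a continuous map $c:Z\times W\to\Gamma$ with $c(z,uv)=c(z,u)c(zu,v)$, subject to three conditions.
\begin{itemize}
\item[(T1)] $zw\neq z$ for all $z\in Z$ and all non-empty $w\in W$.
\item[(T2)] $zW$ is dense for every $z\in Z$.
\item[(T3)] For every finite $F\subset\Gamma$ there is $L$ with the following property. If $u,v$ have no non-empty common prefix and $c(z,u)^{-1}c(z,v)\in F$ for some $z$, then $|u|,|v|\le L$.
\end{itemize}
\end{definition}

The space $Z$ is a Cantor set, since an isolated point $z$ would lie in $z0W$. The next lemma follows at once from (T2) and compactness.

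\begin{lemma}\label{steer}
Let $u\in W$, let $D_1,\dots,D_k\subset Z$ be disjoint clopen sets, and let $U_1,\dots,U_k$ be non-empty open sets. There is a locally constant map $w:\bigcup D_i\to uW$ such that $zw(z)\in U_i$ for all $z\in D_i$.
\end{lemma}

The following proposition extends the theorem of Benjamini and Schramm \cite{BS} on trees in non-amenable groups. The weights in its proof are in the spirit of Miller \cite{Mi}.

\begin{proposition}\label{tree}
If $\Gamma$ is not supramenable, then the binary tree has a bilipschitz embedding into a finitely generated subgroup of $\Gamma$, and there is a tree system over $\Gamma$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.4]{KMR} there is an injective Lipschitz map from the free group of rank two to $\Gamma$. This gives a finite symmetric set $\Sigma\ni e_\Gamma$ and an injective map $f:W\to\langle\Sigma\rangle$ with $f(u)^{-1}f(ui)\in\Sigma$ for all $u\in W$ and $i\in\{0,1\}$. Let $d$ be the left invariant word metric. Choose an integer $s\ge1$ with $|\Sigma|\le2^s$ and put $C=8s$. Choose an integer $\epsilon$ such that $L=4s\epsilon\ge4(C+1)$.

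Let $H=\{0,1\}^L$, and let $H^*\subset W$ be the set of words made of blocks from $H$. Give a word of $n$ blocks the weight $\lambda^n$, where $\lambda=2^{-L/2}/3$. The weight of a set is the sum of the weights of its elements.

\emph{Claim.} Let $h\ge0$ and $a\in H^*$, and let $\F\subset H^*$ have weight at most $1/2$. Then there is a map $\theta:\{0,1\}^{\le h}\to H^*\setminus\F$ with $\theta(\emptyset)=\emptyset$ and $\theta(ui)\in\theta(u)H$ such that $g(u)=f(a\theta(u))$ satisfies
\begin{enumerate}
\item $d(g(u),g(uv))>\epsilon|v|$ for $v\ne\emptyset$;
\item $d(g(uv),g(uv'))>\epsilon|v'|$ for $v\in0W$ and $v'\in1W$ with $|v|\le C|v'|$.
\end{enumerate}

We use induction on $h$. The case $h=0$ holds because the empty word has weight $1$. For the inductive step, suppose that sets $P_n\subset\langle\Sigma\rangle$ with $|P_n|\le2^{Cn}$ are given for $n\ge1$. Let $\mathcal N$ consist of the words $x\in H^n$, $n\geq1$, with $d(f(ax),P_n)\le\epsilon n$. Since $f$ is injective,
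$$|\mathcal N\cap H^n|\le2^{Cn}2^{s\epsilon n}\le2^{Ln/2}.$$
So $\mathcal N$ has weight at most $1/2$. The set $\F\cup\mathcal N$ has weight at most $1$ and does not contain the empty word. Hence for some $b\in H$ the set $\{x: bx\in\F\cup\mathcal N\}$ has weight at most $(2^L\lambda)^{-1}\le1/2$. The induction hypothesis at $ab$ now gives a subtree of height $h-1$ rooted at $b$ and avoiding $\F\cup\mathcal N$.

Do this first with $P_n=\{f(a)\}$, to define $\theta$ on the words beginning with $0$. Then do it with $P_n$ equal to the set of points $g(v)$ defined so far with $|v|\le Cn$, to define $\theta$ on the words beginning with $1$. This proves the claim.

By K\H{o}nig's lemma we get an $L$-Lipschitz map $g$ on all of $W$ satisfying (1) and (2). If $|v|>C|v'|$, then $d(g(uv),g(uv'))\ge\epsilon|v|-L|v'|\ge\epsilon|v|/2$. Therefore
\begin{equation}\label{lower}
d(g(uv),g(uv'))\ge\frac{\epsilon}{C}\max(|v|,|v'|)
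\end{equation}
whenever $v,v'$ have no non-empty common prefix. So $g$ is bilipschitz.

Let $W$ act on the compact space of maps $\tau:W\times\{0,1\}\to\Sigma^L$ by $(\tau u)(v,i)=\tau(uv,i)$, and let $c$ be the cocycle with $c(\tau,i)=\tau(\emptyset,i)$. For $\tau_0(u,i)=g(u)^{-1}g(ui)$ we have $c(\tau_0u,v)=g(u)^{-1}g(uv)$. By \eqref{lower}, (T3) holds on the closure of $\tau_0W$. Let each word act on the $2$-adic integers $\Z_2$ by adding its length. Any minimal non-empty closed invariant subset of $\overline{\tau_0W}\times\Z_2$ is a tree system.
\end{proof}

\section{Rare words and minimality}\label{rare}
Let $A$ be a finite alphabet. Random words are uniformly distributed unless we say otherwise, and subwords are contiguous.

\begin{definition}
A set $\B$ of non-empty words over $A$ is {\bf $\lambda$-rare} if for all $1\le i\le n$ and $a\in A$, a random word $w\in A^n$ satisfies
$$\Prob(w\in\B\mid w_i=a)\le2^{-\lambda n}.$$
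\end{definition}

The same bound then holds without conditioning. For a homeomorphism $S$ of a compact space $Y$ we write $D(Y)=C(Y,\Z)/\{f-f\circ S\}$ for the group of coinvariants. This section is devoted to the following statement.

\begin{proposition}\label{line}
Let $\B$ be $45$-rare. There are a compact metrizable totally disconnected space $Y$, a minimal homeomorphism $S$ of $Y$ without periodic points, and a continuous map $\ell:Y\to A$ such that
\begin{itemize}
\item no word $\ell(y)\ell(Sy)\cdots\ell(S^{n-1}y)$ belongs to $\B$;
\item $D(Y)$ is free abelian, with a basis containing the class of $1$.
\end{itemize}
\end{proposition}

We need a form of the Lov\'asz Local Lemma. Its last assertion goes back to \cite{HSS}, and the proof is the counting argument of \cite{Ro}.

\begin{lemma}\label{lll}
Consider finitely many independent random variables and a finite family of events $E$ with $\Prob(E)<1$, each determined by a set $\var E$ of variables. Suppose that for every variable $i$,
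$$\sum_{E:\ i\in\var E}2^{|\var E|}\,\Prob(E)\le1 .$$
Then with positive probability none of the events occurs. Conditioning on this increases the probability of any event determined by $k$ variables by a factor of at most $2^k$.
\end{lemma}

\begin{proof}
Let $g(I)$ be the probability that no event with $\var E\subset I$ occurs, so $g(\emptyset)=1$. We show by induction on $|I|$ that $g(I)\ge g(I\setminus i)/2$ for $i\in I$. Indeed,
$$g(I\setminus i)-g(I)\le\sum_{i\in\var E\subset I}\Prob(E)\,g(I\setminus\var E)\le g(I\setminus i)\sum_{i\in \var E}2^{|\var E|-1}\,\Prob(E).$$
Now let $I$ be the set of all variables, and let $E'$ be determined by $J\subset I$. The probability that $E'$ occurs and no event of the family does is at most $\Prob(E')g(I\setminus J)\le2^{|J|}\Prob(E')g(I)$.
\end{proof}

A {\bf template} is a word made of fixed letters and distinct random letters. Suppose we have one or two templates, possibly sharing their random letters, and each interval of length $m$ carries a forbidden event of probability at most $2^{-4m}$ determined by that interval. Then Lemma \ref{lll} applies, because $2\sum_m m2^m2^{-4m}<1$. We also use the trivial fact that fixing $k$ random letters increases a probability by a factor of at most $|A|^k$.

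For a $\lambda$-rare set $\B$, let $\B^+$ be the set of non-empty words $u$ such that for some $k,l\ge0$ and independent random words $x\in A^k$, $y\in A^l$,
$$\Prob(xuy\in\B)>2^{-\lambda(k+|u|+l)/2}.$$

\begin{lemma}\label{thick}
If $\lambda\ge6$, then $\B^+$ contains $\B$ and is $\lambda/3$-rare.
\end{lemma}

\begin{proof}
For the inclusion take $k=l=0$. Let $u\in A^m$ be random with one prescribed letter. By Markov's inequality, it lies in $\B^+$ with probability at most
$$\sum_{k,l\ge0}2^{-\lambda(k+m+l)/2}=(1-2^{-\lambda/2})^{-2}\,2^{-\lambda m/2}\le2^{-\lambda m/3}.\qedhere$$
\end{proof}

The next lemma replaces letters by long words and restores the rarity constant, so it can be iterated.

\begin{lemma}\label{renorm}
Let $\B$ be $45$-rare. There are a word $p$ of length at least $5$ containing every letter of $A$, a finite set $A'$ of words beginning with $p$, and a $45$-rare set $\B'$ of words over the alphabet $A'$, with the following properties.
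\begin{enumerate}
\item For every $a\in A$ there are $t_a,t'_a\in A'$ such that $t_a'$ is obtained from $t_a$ by inserting one letter $a$.
\item If the concatenation of a bi-infinite sequence over $A'$ contains a word of $\B$ of length $m$, then the sequence contains a word of $\B'$ of length less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\B_1=\B^+$ and $\B_2=\B_1^+$. These sets are $15$-rare and $5$-rare, respectively.

\emph{The word $p$.} Choose $M\ge5$ with $|A|^{|A|}\le2^M$. Take the template of length $M|A|$ with the letters of $A$ fixed at the positions $M,2M,\dots,M|A|$. An interval of length $m$ with at most one fixed letter spells a word of $\B_2$ with probability at most $2^{-5m}$. If it has more fixed letters, then $m>M$, and the probability is at most $|A|^{|A|}2^{-5m}\le2^{-4m}$. So the template has a filling $p$ with no subword in $\B_2$.

\emph{The alphabet $A'$.} Choose $N$ with $|A|^{2|p|+1}\le2^N$. Let $A'$ consist of the words $px$ such that $|x|\in\{2N,2N+1\}$ and $pxp$ has no subword in $\B_1$. Consider the templates $pxp$ with $x$ random of either length, and the templates $px'ax''p$ with $a\in A$ fixed and $x',x''$ random of length $N$. In any of them, an interval of length $m$ spells a word of $\B_1$ with probability at most
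\begin{itemize}
\item $2^{-15m}$, if it meets neither copy of $p$;
\item $2^{-15m/2}$, if its fixed letters lie in one copy of $p$, because no subword of $p$ is in $\B_1^+$;
\item $|A|^{2|p|+1}2^{-15m}\le2^{-14m}$ in the other cases, because then $m\ge N$.
\end{itemize}
Applying Lemma \ref{lll} to the pair $px'x''p$, $px'ax''p$ gives (1). Applying it to $pxp$ shows the following.
\begin{itemize}
\item[$(*)$] If $px$ is uniform among the elements of $A'$ of a given length, then the law of any $k$ letters of $x$ is at most $2^k$ times the uniform law.
\end{itemize}

\emph{The set $\B'$.} Let $\B'$ consist of the words $(px_1)\cdots(px_n)$ over $A'$, with $n\ge2$, such that $px_1px_2\cdots px_np$ has a subword in $\B$ which starts in the initial $px_1$ and ends in the final $x_np$. Such a subword contains the $n-1$ inner copies of $p$, so its length $m$ satisfies
$$m\ge5(n-1)\ge5n/2 .$$
As no word $pxp$ with $px\in A'$ has a subword in $\B$, this proves (2).

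It remains to check rarity. Fix $n$, $i$ and $x_i$, and condition on the lengths of the other $x_k$. Let $J$ be an interval of length $m$ that starts in $px_1$ and ends in $x_np$. We estimate the probability that $J$ spells a word of $\B$.

By $(*)$, making the letters of the other $x_k$ uniform and independent costs a factor of at most $2^m$. Suppose $J$ meets a copy of $p$ not adjacent to $x_i$. Then $J$ contains the whole word $x_k$ next to this copy on the side of $x_i$. So there are at most $m/(2N)$ such copies, and making their letters random costs at most $|A|^{|p|m/(2N)}\le2^{m/2}$. The letters of $J$ that are still fixed form a non-empty subword of $px_ip$, which is not in $\B^+$. Hence the probability is at most
$$2^m\,2^{m/2}\,2^{-45m/2}=2^{-21m}.$$
There are at most $m$ intervals $J$ of length $m$, since each contains the first inner copy of $p$. Finally, $\sum_{m\ge5n/2}m2^{-21m}\le2^{-45n}$.
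\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
Iterating Lemma \ref{renorm} gives alphabets $A_0=A,A_1,\dots$ and sets $\B^{(0)}=\B,\B^{(1)},\dots$. A point of $Y$ is a sequence of partitions of $\Z$ into labeled intervals, called $k$-tiles for $k=0,1,\dots$. The $0$-tiles are singletons, the $k$-tiles have labels in $A_k$, and a $(k+1)$-tile with label $t$ is a union of consecutive $k$-tiles whose labels spell $t$. At each site and level we record the label of the tile and the position of the site within it. This makes $Y$ a closed subset of a countable product of finite sets, non-empty by compactness. Let $S$ be the shift and let $\ell$ be the label of the $0$-tile at the origin.

If a word of $\B$ occurred, then by Lemma \ref{renorm}(2) there would be ever shorter words of $\B^{(1)},\B^{(2)},\dots$, which is absurd. The $k$-tiles have length at least $5^k$, so $S$ has no periodic points. All elements of $A_{k+1}$ have the same first letter, and therefore
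\begin{itemize}
\item[$(**)$] all $(k+1)$-tiles agree, on the levels $\le k$, along their first $5^k$ sites.
\end{itemize}
Thus a pattern of length at most $5^k$ on the levels $\le k$ is determined by the label of the $(k+1)$-tile in which it starts, together with its position in that tile. Every $(k+2)$-tile contains $(k+1)$-tiles with all labels. So every finite pattern that occurs in $Y$ occurs in every point with bounded gaps, and $S$ is minimal.

We compute $D(Y)$ as in \cite{HPS}. For $h\in\Z^{A_k}$, let $\hat h\in C(Y,\Z)$ equal $h(a)$ if a $k$-tile with label $a$ starts at the origin, and $0$ otherwise. Define $N_k:\Z^{A_k}\to\Z^{A_{k+1}}$ by letting $(N_kh)(t)$ be the sum of $h$ over the letters of $t$. Two functions with the same sum over each $k$-tile have the same class in $D(Y)$. So we get a homomorphism $\varinjlim(\Z^{A_k},N_k)\to D(Y)$.

Call a function \emph{forward} if it depends only on the sites $\ge0$. Let $f$ be forward and $k$ large. By $(**)$, the sum of $f$ over a $k$-tile depends only on the label, and $f$ has the same value at the starts of all $k$-tiles. Every class contains a forward function $f\circ S^r$, so the homomorphism is onto. If $\hat h=g-g\circ S$, then
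$$g=g\circ S^r+\sum_{i<r}\hat h\circ S^i$$
is forward, as one sees by taking $r$ large. Hence $\hat h$ sums to zero over all $k$-tiles for large $k$, and the homomorphism is injective.

Each $N_k$ has a left inverse, because $h(a)=(N_kh)(t'_a)-(N_kh)(t_a)$. So $D(Y)$ is free and has $\Z^{A_0}$ as a direct summand. The class of $1$ is $(1,\dots,1)\in\Z^{A_0}$, which belongs to a basis.
\end{proof}

\section{Split tree systems}\label{split}
For a tree system we write $\sigma(z)=z0$ and $\sigma^*f=f\circ\sigma$.

\begin{definition}
A tree system is {\bf split} if
\begin{itemize}
\item $W$ acts by open maps, and $\sigma$ is onto;
\item $\bigcup_{n\geq0}\sigma^n(U)$ is dense for every non-empty open set $U$;
\item the cokernel of $1-\sigma^*$ on $C(Z,\Z)$ is free, with a basis containing the class of $1$.
\end{itemize}
\end{definition}

By the second condition, the kernel of $1-\sigma^*$ consists of the constants.

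\begin{proposition}\label{splitexist}
If $\Gamma$ is non-amenable or contains a free subsemigroup on two generators, then there is a split tree system over $\Gamma$.
\end{proposition}

\begin{proof}
Let $q=256$ and $Q=\Z/q\Z$.

\emph{A tree code.} We use a random convolutional version of Schulman's tree codes \cite{Sch}. We claim that some $\alpha\in Q^{\N}$, where $\N=\{0,1,\dots\}$, has two properties.
\begin{enumerate}
\item Every finite word over $Q$ occurs in $\alpha$ at a positive position.
\item If $n\ge1$, $\delta\in\{0,\pm1\}^n$ and $\delta_0\ne0$, then at least $n/2$ of the sums $\sum_{j\le k}\delta_j\alpha_{k-j}$, $0\le k<n$, are non-zero.
\end{enumerate}
A random $\alpha$ satisfies (1) almost surely. For fixed $\delta$, the sums in (2) are independent and uniform, since $\delta_0$ is a unit. So (2) fails with probability at most $\sum_{n\geq1}3^n2^nq^{-n/2}<1$.

\emph{Random labels.} There are a finite set $\Sigma\subset\Gamma$ and $\rho_0<1$ such that for independent uniform $\xi_1,\dots,\xi_k\in\Sigma$, any $g_0,\dots,g_k$ in the monoid generated by $\Sigma$, and any $\gamma\in\Gamma$,
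\begin{equation}\label{spread}
\Prob(g_0\xi_1g_1\cdots\xi_kg_k=\gamma)\le\rho_0^k .
\end{equation}
If $\Sigma$ freely generates a semigroup of rank two, this holds with $\rho_0=1/2$. If $\Sigma$ is symmetric and generates a non-amenable subgroup, let $\rho_0$ be the norm of the averaging operator of $\Sigma$ on $\ell^2(\Gamma)$. Then $\rho_0<1$ by Kesten's theorem. The probability in \eqref{spread} is a matrix coefficient of a product of unitaries and $k$ copies of this operator, so \eqref{spread} holds again.

Choose $L$ so that $\rho=\rho_0^L$ satisfies $4q^2\sqrt\rho\le2^{-46}$. Let $A$ be the set of maps from $Q$ to the set of $L$-tuples of elements of $\Sigma$. We evaluate a tuple in $\Gamma$ by multiplying its entries. For $w\in A^n$ and $\kappa\in Q^m$ with $m\le n$, put
$$w(\kappa)=w_0(\kappa_0)\cdots w_{m-1}(\kappa_{m-1})\in\Gamma.$$
Given $\kappa\in Q^n$ and $\kappa'\in Q^m$ with $m\le n$, call an index $i<n$ \emph{fresh} if $i\ge m$ or $\kappa_i\ne\kappa'_i$.

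Exhaust $\Gamma$ by increasing symmetric sets $F_n$ with $|F_n|\le2^n$, and fix $n_0$ with $2^{n_0}\ge|A|$. Let $\B$ consist of the words $w\in A^n$, $n\ge n_0$, such that $w(\kappa')^{-1}w(\kappa)\in F_n$ for some pair $\kappa,\kappa'$ as above with at least $n/2$ fresh indices.

Fix such a pair and condition on all entries of $w$ except the $w_i(\kappa_i)$ with $i$ fresh. This fixes $w(\kappa')$. By \eqref{spread}, $w(\kappa)$ lies in $w(\kappa')F_n$ with probability at most $2^n\rho^{n/2}$. There are at most $(2q^2)^n$ pairs, so $\Prob(w\in\B)\le2^{-46n}$. Since $|A|\le2^n$, the set $\B$ is $45$-rare. Let $Y,S,\ell$ be given by Proposition \ref{line}.

\emph{The system.} Write $S$ also for the one-sided shift on $Q^\N$. On $Z=Y\times Q^\N$ define, for $i\in\{0,1\}$,
$$(y,\omega)i=(Sy,\ S(\omega+i\alpha)),\qquad c((y,\omega),i)=\ell(y)(\omega_0+i\alpha_0).$$
For a word $v=v_0\cdots v_{n-1}$ this gives
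$$(y,\omega)v=\Big(S^ny,\ S^n\omega+\sum_{j<n}v_jS^{n-j}\alpha\Big),\qquad c((y,\omega),v)=w(\kappa^v),$$
where $w=\ell(y)\cdots\ell(S^{n-1}y)$ and $\kappa^v_k=\omega_k+\sum_{j\le k}v_j\alpha_{k-j}$.

Condition (T1) holds because $Y$ has no periodic points. For (T2), we can choose $n$ arbitrarily large with $S^ny$ in a given non-empty open set. By (1), once $n$ is large enough, some $v$ of length $n$ with a single letter $1$ brings the second coordinate into a given cylinder.

For (T3), let $u,v$ have no non-empty common prefix, with $|u|\le|v|=n$ and $n\ge n_0$. By (2), the pair $\kappa^v,\kappa^u$ has at least $n/2$ fresh indices. As $w\notin\B$, we get $c(z,u)^{-1}c(z,v)\notin F_n$ for $z=(y,\omega)$. So $Z$ is a tree system.

The maps $z\mapsto zi$ are open and $\sigma=S\times S$ is onto. For a cylinder $U'$ we have $\sigma^n(U\times U')=S^nU\times Q^\N$ when $n$ is large, which gives the density condition.

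The group $C(Q^\N,\Z)$ has a basis consisting of the indicator functions of the sets $\{\omega:\omega_i=a_i\text{ for }i\in I\}$, with $I$ finite and all $a_i\ne0$. Composing with the shift translates $I$ by one. Hence, as a module over $\sigma^*$, the group $C(Z,\Z)$ is the direct sum of $C(Y,\Z)$ and of copies of $\bigoplus_{n\in\N}C(Y,\Z)$. In each such copy $\sigma^*$ maps every summand isomorphically onto the next. So the cokernel of $1-\sigma^*$ is the direct sum of $D(Y)$ and copies of the free group $C(Y,\Z)$.
\end{proof}

\section{Networks and purely infinite actions}\label{net}
Fix a tree system $Z$ over $\Gamma$ and put $M=C(Z,\Z)$. Consider a countable directed graph with vertex set $V$ and a base vertex $\circ$. Its vertices are called {\bf types} and its edges {\bf arrows}. Suppose that each arrow $e$ has a non-empty clopen domain $D_e\subset Z$ and a locally constant map $w_e:D_e\to W$. Put $\theta_e(z)=zw_e(z)$. An arrow $e:v\to v'$ leads from $(v,z)$ to $(v',\theta_e(z))$ for each $z\in D_e$, and \emph{spells} the word $w_e(z)$.

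\begin{definition}
These data form a {\bf network} if the following conditions hold.
\begin{itemize}
\item[(N1)] Every arrow is short or long. Short arrows have domain $Z$, and one of two cases occurs.
\begin{itemize}
\item[(a)] $Z$ is split, and the short arrows are one loop with word $0$ at each $v\ne\circ$.
\item[(b)] $V=\N$ and $\circ=0$, and the short arrows are one arrow $k\to k+1$ with the empty word for each $k$.
\end{itemize}
The long arrows have distinct even indices $n_e\ge2$, and all values of $w_e$ begin with $1^{n_e}0^{n_e}$.
\item[(N2)] No arrow ends at $\circ$, and only finitely many end at any other type.
\item[(N3)] The points that can be reached from $\{\circ\}\times Z$ are dense in $V\times Z$.
\end{itemize}
\end{definition}

For a network define $\partial:\bigoplus_{v\ne\circ}M\to\bigoplus_{v\in V}M$ by
$$(\partial g)_v=g_v-\sum_{e:v\to v'}1_{D_e}\cdot(g_{v'}\circ\theta_e),\qquad\text{where }g_\circ=0 .$$

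\begin{proposition}\label{action}
For every network there is a free minimal amenable purely infinite action of $\Gamma$ on $\K$ whose reduced crossed product has $K_0\cong\coker\partial$ and $K_1\cong\ker\partial$.
\end{proposition}

\begin{proof}
For every type $v$ and every non-empty clopen $U\subset Z$, add infinitely many \emph{return arrows} $e:v\to\circ$ with domain $Z$ and $\theta_e(Z)\subset U$. By Lemma \ref{steer} we can make them long, with distinct odd indices $n_e\ge3$. They do not change $\partial$, since $g_\circ=0$.

\smallskip\noindent{\bf Step 1. The groupoid.}
Let $E$ be the topological graph with vertex space $V\times Z$ and edge space $\bigsqcup_eD_e$, where
$$d(e,z)=(v,z),\qquad r(e,z)=(v',\theta_e(z))\qquad\text{for }e:v\to v'.$$
A vertex is regular if it has a neighborhood $U$ with $r^{-1}(U)$ compact and $r(r^{-1}(U))=U$. The vertices of type $v\ne\circ$ are regular, by (N2) and because the short arrow into $v$ is onto. Those of type $\circ$ are singular, because of the return arrows.

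We recall the standard facts about $E$ that we need. The boundary path space $X$ consists of the paths $x=x_1x_2\cdots$, $d(x_i)=r(x_{i+1})$, that are infinite, or are finite and start at a vertex of type $\circ$. Length zero is allowed. Thus $x_1$ is the last edge traversed, and the path ends at $r(x)=r(x_1)$. A basic neighborhood of $x$ consists of the paths whose edges $1,\dots,n$ are close to those of $x$. If $x$ is finite, we take $n=|x|$ and also exclude finitely many arrows from position $n+1$. The space $X$ is second countable, Hausdorff and totally disconnected, and it is the disjoint union of the compact-open sets $X_v=\{x:r(x)\in\{v\}\times Z\}$.

Deleting $x_1$ is a partial local homeomorphism $T$ of $X$. Its Deaconu--Renault groupoid
$$G=\{(x,k-l,y):T^kx=T^ly\}$$
is amenable \cite{Re}, and $C_r^*(G)$ is Katsura's algebra $\mathcal O(E)$ \cite{KL}. Since the vertex space is totally disconnected, Katsura's six-term sequence \cite[Corollary 6.10]{Ka} reduces to
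\begin{equation}\label{kat}
0\to K_1(\mathcal O(E))\to\bigoplus_{v\ne\circ}M\xrightarrow{\ \partial\ }\bigoplus_{v\in V}M\to K_0(\mathcal O(E))\to0 .
\end{equation}

A closed path of positive length in $E$ would spell a non-empty word, contradicting (T1). So $G$ is principal, and we write its elements as pairs $(x,y)$.

\smallskip\noindent{\bf Step 2. Comparison.}
We claim that every compact-open subset of $X$ can be moved into any non-empty open set $O$ by a compact-open bisection.

Finite paths are dense in $X$, by (N3) and because $d$ is open. So there are a non-empty clopen set $U\subset Z$, a sequence of arrows that can be followed from every point of $\{\circ\}\times U$, and a finite set of excluded arrows, with the following property. If a path arrives in $\{\circ\}\times U$ by an arrow that is not excluded and then follows this sequence, it lies in $O$.

For each type $v$ choose a return arrow from $v$ into $U$ that is not excluded. Following it, and then the sequence, moves $X_v$ into $O$. Different types give disjoint images. This proves the claim. In particular, $G$ is minimal and $X$ has no isolated points.

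\smallskip\noindent{\bf Step 3. A proper cocycle.}
For $(x,y)\in G$ write $x=\mu\xi$ and $y=\nu\xi$ with finite paths $\mu,\nu$. Let $r(\xi)=(v,z)$, and let $u,u'$ be the words spelled by $\mu,\nu$ when traversed from $(v,z)$. Put
$$\gamma(x,y)=c(z,u)^{-1}c(z,u').$$
By the cocycle identity for $c$, this does not depend on the choice of $\xi$, and $\gamma:G\to\Gamma$ is a continuous cocycle. We claim that $\gamma^{-1}(F)\cap G|_{X_\circ}$ is compact for every finite $F\subset\Gamma$.

Let $(x,y)$ lie in this set, and take $\mu,\nu$ as short as possible. If both are non-empty, they leave $(v,z)$ by different arrows. Write $u=tu_1$ and $u'=tu_1'$, where $t$ is the longest common prefix. By (T3), $|u_1|,|u'_1|\le L$ for a constant $L$ depending only on $F$.

In both cases of (N1), if $t\ne\emptyset$ then $u$ and $u'$ begin with the words of two different long arrows. In that event $t=1^j$, where $j$ is the smaller of the two indices. So every long arrow $e$ in $\mu$ or $\nu$ contributes at least $n_e$ letters to $u_1$ or $u_1'$, and in case (a) every short arrow contributes one letter. Hence the long arrows are bounded in number and come from a finite set.

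Both paths end at type $\circ$, so every maximal run of short arrows is followed by one of these long arrows. A run has length at most $L$ in case (a). In case (b), a run ending at type $k$ has length at most $k$. Thus only finitely many pairs of arrow sequences occur. Each pair describes a compact subset of $G$, and the claim follows.

\smallskip\noindent{\bf Step 4. The action.}
Fix a path $x_0=(\circ,z_0)$ of length zero. The non-unit elements of $G|_{X_\circ}$ with $\gamma=e_\Gamma$ form a compact set, disjoint from the diagonal. So $x_0$ has a compact-open neighborhood $K\subset X_\circ$ such that $\gamma$ has trivial kernel on $G|_K$. For each $g\in\Gamma$, the compact-open set $\gamma^{-1}(g)\cap G|_K$ is then the graph of a homeomorphism between clopen subsets of $K$.

Let $\Omega$ be the quotient of $\Gamma\times K$ by the relation
$$(g,x)\sim(g\gamma(x,y),y),\qquad(x,y)\in G|_K,$$
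with $\Gamma$ acting on the left. This is the enveloping action of \cite{Ab}. The space $\Omega$ is glued from countably many copies of $K$ along clopen sets. So it is Hausdorff, locally compact, second countable and totally disconnected, and it has no isolated points. It contains $K$ as a compact-open set meeting every orbit, and $(\Gamma\ltimes\Omega)|_K\cong G|_K$.

Thus $\Gamma\ltimes\Omega$ is equivalent to $G$. The action is therefore free, minimal and amenable \cite{AR}, and $C_0(\Omega)\rtimes_r\Gamma$ is Morita equivalent to $\mathcal O(E)$. Its $K$-theory is given by \eqref{kat}.

A non-empty compact-open set in $\Omega$ is a disjoint union of translates of finitely many clopen sets $L_1,\dots,L_m\subset K$. It contains $2m$ disjoint translates of non-empty open subsets of $K$. By Step 2, each $L_i$ can be moved piecewise into each of two of them. So the action is purely infinite.

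Finally we show that $\Omega$ is not compact, so that $\Omega\cong\K$. Let
$$R=\{\gamma(x_0,y):(x_0,y)\in G|_K\}.$$
Every element of $R$ has the form $c(z_0,u)$, where $u$ is empty or begins with $11$. Given a finite set $F$, condition (T3) shows that $c(z_0,10^m)\notin RF$ for large $m$. On the other hand, if $\Omega$ were compact, then $\Omega=F^{-1}K$ for some finite $F$. For every $g\in\Gamma$ there would be $f\in F$ with $y=fg^{-1}x_0\in K$, and then $gf^{-1}=\gamma(x_0,y)\in R$. This would give $RF=\Gamma$, a contradiction.
\end{proof}

By \cite{KMR}, the crossed product in Proposition \ref{action} is a stable UCT Kirchberg algebra. By the Kirchberg--Phillips theorem \cite[Theorem 8.4.1]{Ror}, such an algebra is determined by the pair $(K_0,K_1)$. So it remains to build networks with prescribed $\coker\partial$ and $\ker\partial$.

\section{The proof of Theorem \ref{main}}\label{pf1}
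Let $G_0$ and $G_1$ be countable abelian groups with $G_1$ free. Let $Z$ be the split tree system of Proposition \ref{splitexist}.

Choose functions $b_k\in M$, $k\in\Lambda$, whose classes form a basis of $\coker(1-\sigma^*)$ containing the class of $1$. After adding multiples of $1$, we may assume that they are non-negative. If $B$ is their span, then
\begin{equation}\label{dec}
M=(1-\sigma^*)M\oplus B,\qquad\text{and}\qquad 1-\sigma^*:M/\Z1\to M/B\ \text{ is bijective.}
\end{equation}

Next we choose a countable family $(h_i)_{i\in I}$ of non-zero non-negative functions such that the associated map $h:\Z^{(I)}\to M$ has cokernel $G_0$ and kernel $G_1$. Since $Z$ is a Cantor set, $M$ has a countably infinite basis of indicator functions. Denote its members by $x_*$ and $x_k,x'_k$ for $k\in\N$. Write $G_0$ as the quotient of $\bigoplus_k\Z x_k$ by a subgroup, and fix a basis of that subgroup. The family $(h_i)$ consists of
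\begin{itemize}
\item the functions $x_k+x_k'$;
\item the function $\sum_k(m_k^+x_k+m_k^-x'_k)$ for each basis element $\sum_km_kx_k$, where $m_k^\pm=\max(\pm m_k,0)$;
\item $1+\operatorname{rank}G_1$ copies of $x_*$.
\end{itemize}
The first group of relations identifies $x'_k$ with $-x_k$. The second then presents $G_0$. The third kills $x_*$ and accounts for the whole kernel.

The types of our network are $\circ$ and the sequences $(i,k_1,\dots,k_n)$ with $i\in I$, $n\ge0$ and $k_j\in\Lambda$. For $v=(i)$, the \emph{parent} is $\circ$ and $h_v=h_i$. For $v=(i,k_1,\dots,k_n)$ with $n\ge1$, the parent is $(i,k_1,\dots,k_{n-1})$ and $h_v=b_{k_n}$.

Each $v\ne\circ$ has a short loop, as in case (a). For each $1\le j\le\max h_v$ there is also a long arrow from the parent of $v$ to $v$, with domain $\{h_v\ge j\}$ and word $1^{n_e}0^{n_e}$. The indices $n_e$ are arbitrary distinct positive even numbers.

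Conditions (N1) and (N2) are clear. For (N3), let $Z_v\subset Z$ be the closure of the set of reachable points of type $v$. Suppose this set is $Z$ for the parent of $v$. Then $Z_v$ has non-empty interior, since $W$ acts by open maps. As $\sigma(Z_v)\subset Z_v$ and the system is split, $Z_v=Z$. So (N3) follows by induction.

The map $\partial$ sends the constant function $1$ at type $v$ to $-h_v$ at the parent of $v$. Hence it restricts to a map
$$\partial':\bigoplus_{v\ne\circ}\Z1\longrightarrow M\oplus\bigoplus_{v\ne\circ}B .$$
The induced map of quotients goes from $\bigoplus_{v\ne\circ}M/\Z1$ to $\bigoplus_{v\ne\circ}M/B$. It sends $g_v$ to $(1-\sigma^*)g_v$ at $v$, plus a term at the parent of $v$. By \eqref{dec} and induction on the length of $v$, it is bijective. So $\partial$ and $\partial'$ have the same kernel and cokernel.

The types $(i,k_1,\dots,k_n)$ with $n\ge1$ are mapped by $\partial'$ bijectively onto a basis of $\bigoplus_{v\ne\circ}B$. On the types $(i)$, the map $\partial'$ is $-h$. Therefore $\coker\partial\cong G_0$ and $\ker\partial\cong G_1$, and Proposition \ref{action} gives the required action.

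Finally, let $\Gamma$ be free on a set $\Sigma$ and act on $\K$. Since $K_1(C_0(\K))=0$, the Pimsner--Voiculescu sequence \cite{PV} embeds $K_1(C_0(\K)\rtimes_r\Gamma)$ into $\bigoplus_\Sigma C_c(\K,\Z)$. This group is free abelian, and so are its subgroups. \qed

\section{The proof of Theorem \ref{second}}\label{pf2}
Let $Z$ be the tree system of Proposition \ref{tree}. It need not be split, so we use case (b). A countable torsion-free abelian group $G_0$ can be totally ordered. By the Effros--Handelman--Shen theorem \cite{EHS} it is therefore a direct limit
$$\Z^{m_1}\xrightarrow{B_1}\Z^{m_2}\xrightarrow{B_2}\cdots$$
in which the matrices $B_k$ have non-negative entries.

Our network has types $0,1,2,\dots$, the short arrows $k\to k+1$, and finitely many long loops at each $k\ge1$. Then (N2) and (N3) hold. Put
$$P_kf=f-\sum_{e\text{ a loop at }k}1_{D_e}\cdot(f\circ\theta_e).$$
We have $(\partial g)_0=-g_1$, and $(\partial g)_k=P_kg_k-g_{k+1}$ for $k\geq1$. So $\partial$ is injective, and its cokernel is the direct limit of
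\begin{equation}\label{tel}
M\xrightarrow{P_1}M\xrightarrow{P_2}M\xrightarrow{P_3}\cdots .
\end{equation}

Fix disjoint clopen sets $U_1,U_2,\ldots\subset Z$ and points $z_i\in U_i$. Define $\iota_k:\Z^{m_k}\to M$ by $\iota_k(a)=\sum_i a_i1_{U_i}$, and $\pi_k:M\to\Z^{m_k}$ by $\pi_k(f)=(f(z_i))_i$. Then $\pi_k\iota_k$ is the identity. Enumerate $M$ as $f_1,f_2,\dots$.

Suppose that $P_1,\dots,P_{k-1}$ have been chosen. Let $\F_k$ be the finite set consisting of the functions $1_{U_i}$ with $i\le m_k$ and the functions $P_{k-1}\cdots P_jf_l$ with $1\le j,l\le k$. The product is empty when $j=k$. Using Lemma \ref{steer} and unused even indices, place the following long loops at $k$:
\begin{itemize}
\item one loop with domain $Z$ such that $f\circ\theta_e=f$ for all $f\in\F_k$;
\item for $i\le m_{k+1}$ and $j\le m_k$, exactly $B_k(i,j)$ loops with domain $U_i$ such that $f\circ\theta_e$ is the constant $f(z_j)$ for all $f\in\F_k$.
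\end{itemize}
Then $P_k=-\iota_{k+1}B_k\pi_k$ on $\F_k$. In particular $P_k\iota_k=-\iota_{k+1}B_k$. By the choice of $\F_k$, every element of every term of \eqref{tel} is eventually carried into the image of some $\iota_k$. The maps $\iota_k$ are injective, so
$$\coker\partial\cong\varinjlim(\Z^{m_k},-B_k)\cong G_0 .$$
Proposition \ref{action} gives the required action. The case $G_0=0$ yields $\mathcal O_2\otimes\mathcal K$.

Conversely, suppose that $C_0(\K)\rtimes_r\Gamma\cong\mathcal O_2\otimes\mathcal K$. This algebra is simple, so the action is minimal and hence cocompact. If $\Gamma$ were supramenable, there would be a non-zero invariant Radon measure by \cite[Theorem 1.1]{KMR}. It would define a tracial state on the corner given by any non-empty compact-open set. This is impossible in a simple purely infinite algebra. \qed

\section{A remark about the compact Cantor set}
The groupoids of Section \ref{net} also give models for unital algebras. By \eqref{kat}, the classes of the non-empty compact-open subsets of $X$ generate $K_0(\mathcal O(E))$. By Step 2, these classes are closed under sums and differences, so they exhaust $K_0(\mathcal O(E))$. Restricting $G$ to a suitable compact-open set therefore puts the class of the unit wherever we wish.

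By the unital Kirchberg--Phillips theorem, every unital UCT Kirchberg algebra with free $K_1$-group is thus the $C^*$-algebra of a principal amenable \'etale groupoid whose unit space is the Cantor set. In particular it has a $C^*$-diagonal with Cantor spectrum. This applies to $\mathcal O_\infty$, for which the model of \cite{ES1} has a unit space of positive dimension.

\end{document}
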